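\documentclass[10pt,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{All Bifurcations of the Axial Family of the Degenerate Double van der Waals Cirque Potential and their Exact Detection using Lagrangian Descriptors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically all bifurcations of the $y$-axis periodic orbit of the degenerate double van der Waals potential, from the bottom of the well to dissociation. Its transverse rotation number increases strictly from $0$ to $1$. Every rational resonance therefore occurs exactly once, and we prove that all of them are of inverse type. The sequence ends in a single subcritical pitchfork, whose branches turn at folds, and the orbit is Lyapunov stable precisely below the pitchfork energy. Near each of these bifurcations, the new periodic orbits are critical points of an action-based Lagrangian descriptor whose integration time stays bounded. This removes the energy gaps left by earlier numerical detection.
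\end{abstract}

\maketitle

\section{Introduction}

When a periodic orbit of a molecular Hamiltonian bifurcates, the islands and invariant manifolds around it are rearranged, and transport changes with them. Lagrangian descriptors (LDs) \cite{madrid} are a popular way of displaying such changes. They have been used to locate periodic orbits \cite{demian,junginger} and to follow bifurcations numerically, for instance in KCN \cite{kcn} and in the double van der Waals potential above dissociation \cite{roaming}. Their theory has been developed on model systems \cite{lopesino}, including the version based on the action \cite{action1,action2}.

Katsanikas, Aguilar Sanjuan, Gonz\'alez Montoya, Garc\'ia-Garrido and Wiggins \cite{source} tested LDs on the degenerate double van der Waals potential. Along the family of orbits on the $y$-axis they found, numerically, inverse resonant bifurcations of periods 2 and 3 at energies $-0.17$ and $-0.075$. They also found a subcritical pitchfork at $-0.036$, joined to two saddle-node bifurcations at $-0.0905$. By extracting invariant manifolds from the LD, they located the new unstable orbits to within $0.03$, $0.091$ and $0.0055$ in energy of the two resonances and the saddle-nodes, respectively. We know of no proof of this scenario, nor of any later reduction of these gaps.

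In this work we obtain the complete list of bifurcations of the family, which is infinite, together with the direction of each one. We then show that the action LD, stopped on a surface of section, locates the new orbits with no energy gap. The local tool is classical: periodic points are critical points of a generating function \cite{meyer,guibout}. What is new is the proof that the two coefficients governing a bifurcation, the rate of change of the rotation number and the nonlinear twist, have a fixed sign over the whole stable range. These are integrals along solutions of a Hill equation which we do not solve. No smallness of the energy is assumed, and no numerical computation is used.

Section \ref{sec:pes} puts the model in suitable coordinates, and Section \ref{sec:ld} defines the descriptor. Section \ref{sec:res} states the results and treats the resonances, the pitchfork and the folds in turn. Section \ref{sec:con} collects the conclusions and the remaining questions. The two sign properties are proved in Appendices \ref{app:A} and \ref{app:B}.

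\section{The Potential Energy Surface and its Axial Orbit}
\label{sec:pes}

The model of \cite{source} has unit masses and potential $-\frac{343}{2}\sum_\pm((x\pm1)^2+y^2+7)^{-3}$. Measuring lengths in units of $\sqrt8$ and energies in units of $(7/8)^3$, we get
\begin{equation}
H=\tfrac12(p_x^2+p_y^2)+V,\qquad V=-\tfrac12\left(D_+^{-3}+D_-^{-3}\right),\qquad D_\pm=1+x^2+y^2\pm2\delta x,\qquad 8\delta^2=1,
\end{equation}
with $\delta>0$. The bound energies are $-1<E<0$. All values quoted from \cite{source} are in the original units.

Put $\lambda_x=V_x/x$ and $\lambda_y=V_y/y=3(D_+^{-4}+D_-^{-4})$. Then
\begin{equation}
V_{xx}<\lambda_y,\qquad \lambda_x<\lambda_y,\qquad \lambda_x>0\ \text{ for }x\ne0,\qquad \lambda_x(0,0)=0.
\label{eq:comp}
\end{equation}
These follow from $V_x=3\sum_\pm(x\pm\delta)D_\pm^{-4}$. Only the third needs comment, and only for $0<x<\delta$. There it is equivalent to $\operatorname{artanh}(x/\delta)>4\operatorname{artanh}\big(2\delta x/(1+x^2+y^2)\big)$, which holds by convexity because $2\delta=1/(4\delta)$. In particular, the regions $V\le E$ are compact and shrink to the origin as $E\to-1$.

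We use the elliptic coordinates $x=\cosh u\,\sin\chi$, $y=\sinh u\,\cos\chi$ and the time $s$ given by $dt=(\cosh^2u-\sin^2\chi)\,ds$, as in the two-centre problem. A dot denotes $d/ds$. Set
\[
\sigma=\operatorname{sech}^2u,\qquad b=(-E)^{1/3},\qquad \Sigma=\sigma^2+b\sigma+b^2 .
\]
With $w=\sin\chi/\cosh u$ we have $D_\pm=\sigma^{-1}(1\pm2\delta w+w^2)$, so that
\[
V=-\sigma^3\left[1+(24\delta^2-3)w^2+(240\delta^4-120\delta^2+6)w^4+\cdots\right]=-\sigma^3\left[1-\tfrac{21}{4}w^4+O(w^6)\right].
\]
Hence the motion at energy $E$ is the flow on the zero level of
\begin{equation}
\begin{gathered}
K=(\cosh^2u-\sin^2\chi)(H-E)=\tfrac12(p_u^2+p_\chi^2)+W+\tfrac12Q\chi^2+C\chi^4+O(\chi^6),\\
Q=2(\sigma^3-b^3),\qquad W=-\frac{Q}{2\sigma},\qquad C=\frac{21}{4}\sigma^4-\frac Q6 .
\end{gathered}
\label{eq:K}
\end{equation}

The \emph{axial orbit} is $\chi=0$. It leaves $u=0$ at $s=0$ and reaches its turning point $\sigma=b$ after a quarter period $s=L$. Along it,
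\begin{equation}
\dot u^2=Q/\sigma,\qquad \dot\sigma^2=4\sigma(1-\sigma)Q,\qquad \ddot\sigma=2(1-2\sigma)Q+12\sigma^3(1-\sigma).
\label{eq:sigma}
\end{equation}
Small transverse deviations $\chi=\phi$ obey the Hill equation
\begin{equation}
\dot\phi=\psi,\qquad\dot\psi=-Q\phi .
\label{eq:hill}
\end{equation}

\section{The Action Descriptor on a Surface of Section}
\label{sec:ld}

Start at $y=0$ with $p_y>0$, energy $E$ and $z=(x,p)$, where $p=p_x$. Let $T(z)$ be the value of $(x,p_x)$ at the next crossing of $y=0$. This crossing exists and is transverse, because $d^2y/dt^2=-\lambda_yy$ with $\lambda_y$ bounded away from zero. By the symmetry $y\to-y$, the map $T^n$ records the $n$-th crossing, and $T^2$ is the Poincar\'e map used in \cite{source}.

The map $T$ is analytic, area-preserving and odd. It is also reversible: $RTR=T^{-1}$, where $R(x,p)=(x,-p)$. The axial orbit is the fixed point $z=0$, and its H\'enon stability parameter is $\alpha=\frac12\operatorname{tr}DT^2(0)$.

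For a fraction $m/n\in(0,1]$ in lowest terms, define
\begin{equation}
F=(-1)^mT^n,\qquad F(z)=(X,P),\qquad S_n(z)=\int_0^{t_n}(p_x^2+p_y^2)\,dt,\qquad \Phi=S_n-P\,(X-x),
\end{equation}
where $t_n$ is the time of the $n$-th crossing. Fixed points of $F$ are periodic orbits. The function $S_n$ is the forward action LD of \cite{source}, with the integration stopped at $t_n$. On the line $p=0$ it equals the backward one. The function $\Phi$ adds an endpoint term that requires no further integration.

The first variation of the action at fixed energy is $dS_n=P\,dX-p\,dx$. Therefore
\begin{equation}
d\Phi=(P-p)\,dx-(X-x)\,dP ,
\label{eq:dPhi}
\end{equation}
so $xP-\Phi$ is a generating function of $F$. The next lemma is the standard consequence (compare \cite{meyer}), in the form we need.

\begin{lemma}\label{lem:crit}
Suppose that at energy $E_0$ the point $z_0=(x_0,0)$ is fixed by $F$, and that $DF(z_0)=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Then the following hold near $(z_0,E_0)$.
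\begin{enumerate}
\item[(i)] The critical points of $\Phi$ are exactly the fixed points of $F$. At such a point $\det\operatorname{Hess}\Phi=P_p\,(2-\operatorname{tr}DF)$, with $P_p>0$.
\item[(ii)] On $p=0$, the critical points of $S_n(\cdot,0)$, the zeros of $P(\cdot,0)$ and the fixed points of $F$ coincide.
\item[(iii)] For each $j\ge1$, in a neighbourhood depending on $j$, the maps $F^j$ and $F$ have the same fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dPhi}, $\nabla\Phi=\left(\begin{smallmatrix}-P_x&1\\-P_p&0\end{smallmatrix}\right)(F(z)-z)$. The matrix has determinant $P_p$, which is close to $1$. Since $\det(DF-I)=2-\operatorname{tr}DF$, this gives (i).

On $p=0$ we have $\partial_xS_n=PX_x$ with $X_x>0$. If $F(x,0)=(X,0)$, reversibility gives $F(X,0)=(x,0)$. As $x\mapsto X(x,0)$ is increasing, $X=x$. This proves (ii).

Finally, $F^j(z)-z=\big(\sum_{i<j}DF(z_0)^i+o(1)\big)(F(z)-z)$, and the sum is invertible.
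\end{proof}

We shall also use a theorem of Sim\'o \cite{simo}. A fixed point of an analytic area-preserving map with linear part $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ is Lyapunov stable if and only if the generating function, with the part $xP$ removed, has a strict local extremum there. In our setting that function is $-\Phi$.

\section{Results and Discussion}
\label{sec:res}

We call a periodic orbit a \emph{loop} if it projects onto a simple closed curve around the origin that is symmetric in both axes. The first theorem describes the bifurcations, and the second their detection.

\begin{theorem}\label{thm:1}
There is an energy $E_*\in(-1,-1/27)$ with the following properties.
\begin{enumerate}
\item[(a)] For $E<E_*$ we have $\alpha=\cos2\pi\nu(E)$, where the rotation number $\nu$ maps $(-1,E_*)$ onto $(0,1)$ and $\nu'>0$. For $E>E_*$ we have $\alpha>1$. Thus each fraction $m/n\in(0,1]$ is reached at exactly one energy $E_{m/n}$, with $E_{1/1}=E_*$. Orbits of bounded period can branch from the axial family only at these energies.
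\item[(b)] For every $m/n<1$, a resonant bifurcation of inverse type occurs at $E_{m/n}$. Near the axial orbit, the new orbits exist precisely for $E<E_{m/n}$, at a distance of order $(E_{m/n}-E)^{1/2}$. There are at least two pairs of them, of period $n$. One pair is elliptic or parabolic, and another is hyperbolic or parabolic.
\item[(c)] A subcritical pitchfork occurs at $E_*$. Exactly two orbits branch off. They are hyperbolic loops, and near the bifurcation they exist only for $E<E_*$.
\item[(d)] Given $\bar E\in(E_*,0)$, each pitchfork branch continues as a path of loops up to the energy $\bar E$. Along the path the energy attains a minimum $E_f<E_*$. This is a fold: two distinct loops merge as $E\downarrow E_f$.
\item[(e)] The axial orbit is a Lyapunov stable fixed point of the Poincar\'e map if and only if $E<E_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $(z_0,E_0)$ be any of the bifurcation points in (b), (c), (d), taking $m=n=1$ for the last two. In a full neighbourhood of $(z_0,E_0)$, the critical points of $\Phi$ are exactly the fixed points of $F$. The hyperbolic ones are the nondegenerate saddles of $\Phi$, and the elliptic ones are its nondegenerate extrema.

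On the line $p=0$, the uncorrected descriptor $S_n$ has as critical points exactly the fixed points on that line. These include at least two of the new fixed points at every energy near $E_0$ on the side where the branches of Theorem \ref{thm:1} lie. The integration lasts $n$ half-oscillations in $y$, however small $|E-E_0|$ is.
\end{theorem}

Both theorems rest on the following proposition. We write $(x,p)\wedge(X,P)=xP-pX$ and $N=DT(0)$.

\begin{proposition}\label{prop}
(i) We have $N=\left(\begin{smallmatrix}\beta&N_{12}\\N_{21}&\beta\end{smallmatrix}\right)$ with $N_{12}>0$, and $\beta\to1$ as $E\to-1$. There is $E_*<-1/27$ such that $\beta'<0$ on $(-1,E_*]$, $\beta(E_*)=-1$, and $\beta<-1$ on $(E_*,0)$.

(ii) Define $\nu\in(0,1]$ on $(-1,E_*]$ by $\beta=\cos\pi\nu$. Let $\Delta=E-E_{m/n}$, and let $z\neq0$ satisfy $DF(0)z=z$ at $\Delta=0$. Then
\begin{equation}
\epsilon z\wedge F(\epsilon z)=-\epsilon^2\left[\Delta\,\mathcal A(z)+\epsilon^2\mathcal B(z)+O\big((|\Delta|+\epsilon^2)^2\big)\right],\qquad \mathcal A(z)>0,\quad\mathcal B(z)>0 .
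\label{eq:main}
\end{equation}
\end{proposition}

The form of \eqref{eq:main} is just the Taylor expansion of an odd map; its content is the two signs. Part (i) and $\mathcal A>0$ are proved in Appendix \ref{app:A}, and $\mathcal B>0$ in Appendix \ref{app:B}.

Theorem \ref{thm:1}(a) follows from part (i), the identity $\alpha=2\beta^2-1$ and the implicit function theorem. For $E<E_*$, the matrix $N$ is symplectically conjugate to a clockwise rotation through $\pi\nu$.

\subsection{Case I: the resonances}

Let $m/n<1$. At $\Delta=0$ we have $DF(0)=I$. So Lemma \ref{lem:crit} applies, and \eqref{eq:main} holds for every unit vector $e$. By \eqref{eq:dPhi}, at the point $z=re$,
\begin{equation}
r^{-1}\partial_r\Phi=-\Delta\,\mathcal A(e)-r^2\mathcal B(e)+O\big((|\Delta|+r^2)^2\big).
\label{eq:radial}
\end{equation}
The left side is analytic in $(r^2,e,\Delta)$ because $\Phi$ is even.

For $\Delta\ge0$, the origin is therefore a strict maximum of $\Phi$ and the only critical point nearby. For $\Delta<0$, the implicit function theorem shows that the nonzero solutions of $\partial_r\Phi=0$ form one closed curve,
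\begin{equation}
r^2=|\Delta|\,\frac{\mathcal A(e)}{\mathcal B(e)}+O(\Delta^2),
\label{eq:ridge}
\end{equation}
on which $\partial_r^2\Phi<0$. Critical points of $\Phi$ restricted to this curve are critical points of $\Phi$, hence fixed points of $F$. At a maximum along the curve $\det\operatorname{Hess}\Phi\ge0$, so $\operatorname{tr}DF\le2$. At a minimum $\det\operatorname{Hess}\Phi\le0$, so $\operatorname{tr}DF\ge2$.

The maps $\pm T^j$, $0\le j<n$, permute the fixed points and preserve their action, which is the value of $\Phi$. Their linear parts are conjugate to the $2n$ rotations through multiples of $\pi/n$. Each fixed point thus belongs to a set of $2n$ points, forming two orbits of period $n$ of $T^2$. The maximum and the minimum give different sets, unless $\Phi$ is constant on the curve, in which case the whole curve is fixed. Lemma \ref{lem:crit}(iii) excludes further branches of multiple period. This proves (b).

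On $p=0$ we have $z\wedge F(z)=xP$. With $\mathcal A$ and $\mathcal B$ evaluated at $(1,0)$, this gives
\begin{equation}
P(x,0)=-x\left[\Delta\mathcal A+x^2\mathcal B+O\big((|\Delta|+x^2)^2\big)\right].
\label{eq:line}
\end{equation}
Since $\partial_xS_n=PX_x$, for $\Delta<0$ the descriptor $S_n(\cdot,0)$ has two nondegenerate maxima $\pm x_\Delta$, where
\begin{equation}
x_\Delta^2=\frac{\mathcal A}{\mathcal B}|\Delta|+O(\Delta^2),\qquad S_n(x_\Delta,0)-S_n(0,0)=\frac{\mathcal A^2}{4\mathcal B}\Delta^2+O(|\Delta|^3).
\label{eq:peak}
\end{equation}
They lie exactly on periodic orbits. With Lemma \ref{lem:crit}, this proves Theorem \ref{thm:2} for the resonances.

The bifurcation of period 2 in \cite{source} corresponds to $\nu=1/2$. The one of period 3 was found at a higher energy, so it corresponds to $\nu=2/3$. The count $2n$ agrees with the chains of four and six islands seen there. The theorem adds a second bifurcation of period 3, at $\nu=1/3$, and all those of higher period.

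We can now prove stability for $E<E_*$. For rational $\nu$ it follows from Sim\'o's theorem, because $\Phi$ has a strict maximum at $\Delta=0$.

Near an energy with irrational $\nu$, the Birkhoff normal form is $T(w)=e^{-i(\pi\nu+\gamma|w|^2)}w+O(|w|^5)$, with $\gamma$ continuous in $E$. At nearby energies $E_{m/n}$, comparison with \eqref{eq:main} gives $\mathcal B=n\gamma|w|^4$. On the other hand, \eqref{eq:B} and the bounds following it give
\[
\mathcal B\ge c\int_0^{2nL}(\phi^4+\psi^4)\,ds\ge c'n|w|^4 .
\]
Here $c,c'>0$ are locally uniform in $E$ and independent of $n$, since the linear map preserves $|w|$. Thus $\gamma\ge c'$ on a dense set of energies, and hence at the irrational value. Moser's twist theorem \cite{moser} then gives stability.

\subsection{Case II: the pitchfork}

At $E_*$ we have $F=-T$ and $DF(0)=\left(\begin{smallmatrix}1&-N_{12}\\0&1\end{smallmatrix}\right)$. So Lemma \ref{lem:crit} applies again, and \eqref{eq:line} and \eqref{eq:peak} remain valid.

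Since $X_p<0$, the equation $X=x$ has at most one small solution $p$ for given $(x,E)$. The set of fixed points is invariant under $R$, so all nearby fixed points lie on $p=0$. By \eqref{eq:line}, they are the origin and, for $\Delta<0$ only, the two points $\pm x_\Delta$.

At these two points $P_x=-2\mathcal Bx_\Delta^2+O(\Delta^2)<0$. Reversibility gives $X_x=P_p$, so $X_x^2=1+X_pP_x>1$ and the points are hyperbolic. We verify in Case III that they are loops. This gives (c), and Theorem \ref{thm:2} for the pitchfork.

At $E_*$ itself, $\Phi_{pp}(0)=N_{12}>0$, whereas $\Phi(x,0)-\Phi(0)=-\frac14\mathcal Bx^4+O(x^6)$. The origin is not an extremum of $\Phi$, so it is unstable by Sim\'o's theorem. For $E>E_*$ it is hyperbolic. This completes (e).

In the original units the bound on $E_*$ reads $E_*<-343/13824\approx-0.0248$, in agreement with the value $-0.036$ of \cite{source}. The loops coincide with the axial orbit at $E_*$. Their detection at the bifurcation energy, reported in \cite{source}, must therefore be understood up to the rounding of that energy.

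\subsection{Case III: the folds}

In this subsection a prime denotes $d/dt$. Let $x_{\max}(E)>0$ solve $V(x,0)=E$. For $0\le x_0\le x_{\max}$, take the trajectory starting at $(x_0,0)$ with $p_x=0$ and $p_y\ge0$. Along it, solve
\[
\xi''+\lambda_x\xi=0,\quad \xi(0)=1,\ \xi'(0)=0;\qquad \mu''+\lambda_y\mu=0,\quad\mu(0)=0,\ \mu'(0)=1 .
\]
Then $x=x_0\xi$ and $y=p_y(0)\mu$. Let $t_q$ be the first zero of $\mu'$, which is simple, and set $G(x_0,E)=\xi(t_q)$. This function is continuous on the closed strip $0\le x_0\le x_{\max}(E)$, and analytic for $x_0<x_{\max}$.

If $G=0$ and $0<x_0<x_{\max}$, the trajectory meets the $y$-axis perpendicularly at time $t_q$. It does not meet that axis earlier, by Sturm comparison and $\lambda_x<\lambda_y$. In between, $x$ decreases and $y$ increases. Reflection in the two axes closes this arc into a loop, and $(x_0,0)$ is a fixed point of $F=-T$.

We next examine $G$ on the boundary of the strip.

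\emph{The edge $x_0=0$.} Here $G=\phi_1(L)/\sqrt b$, where $\phi_1$ is the even solution of \eqref{eq:hill} with $\phi_1(0)=1$. By \eqref{eq:N} and \eqref{eq:odd} below, this is a positive multiple of $1+\beta$. Its only zero is $E_*$, and that zero is simple. So exactly one arc of $\{G=0\}$ enters the strip at $(0,E_*)$. By Case II it is the pitchfork branch, which therefore consists of loops and starts towards lower energies.

\emph{The edge $x_0=x_{\max}$.} The motion is now along the $x$-axis. Let $t_0$ be the first zero of $x$, and put $w=-x'$. Then $w''=-V_{xx}w$, $w(0)=w'(t_0)=0$, and $w>0$ on $(0,t_0]$. If $t_q\ge t_0$, then \eqref{eq:comp} gives
\[
0\le\mu'(t_0)\,w(t_0)=\int_0^{t_0}(V_{xx}-\lambda_y)\,\mu w\,dt<0,
\]
a contradiction. Hence $t_q<t_0$ and $G>0$.

\emph{Low energies.} As $E\to-1$, we have $\lambda_x\to0$ and $\lambda_y\to6$ uniformly on the accessible region. So $t_q$ stays bounded and $G\to1$ uniformly.

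It follows that $\{G=0,\ E\le\bar E\}$ is a compact piece of a real analytic curve, and so a finite graph. An even number of half-branches meet at every point of a real analytic plane curve \cite{sullivan}. The point $(0,E_*)$ has degree one, so its component contains another vertex of odd degree. That vertex can only lie on $E=\bar E$. We obtain a simple path of loops from the pitchfork to the energy $\bar E$.

Along this path the energy first drops below $E_*$, so it has a minimum $E_f<E_*$ at some $x_f>0$. The path contains no arc of constant energy, because $G(\cdot,E)$ is analytic and not identically zero. For $E$ slightly above $E_f$ there are therefore two distinct zeros of $G$ that tend to $x_f$. The reflection $x\to-x$ gives the second path and its fold. This proves (d).

At the fold, two fixed points on $p=0$ merge, so $DF(x_f,0)$ fixes the vector $(1,0)$. As its determinant is one, Lemma \ref{lem:crit} applies. Both loops are critical points of $S_1(\cdot,0)$ and of $\Phi$ all the way down to $E_f$. This completes the proof of Theorem \ref{thm:2}.

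\section{Conclusions and remarks}
\label{sec:con}

The invariant manifolds of a newly born orbit are hard to see, since its multipliers tend to $1$ at the bifurcation. The critical points of the stopped action do not depend on exponential separation of trajectories. Combined with the sign properties in Proposition \ref{prop}, this leads to three conclusions.

\begin{enumerate}
\item The axial family has one inverse bifurcation for each rational number in $(0,1)$, in increasing order, followed by one subcritical pitchfork. It has no other bifurcation, and it is Lyapunov stable exactly up to, but not including, the pitchfork.
\item The pitchfork branches turn at folds and continue to energies arbitrarily close to dissociation.
\item The gaps $0.03$, $0.091$ and $0.0055$ of \cite{source} are not inherent in the action descriptor. Once it is stopped on the section, the gap is zero at the resonances of every order and at the folds.
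\end{enumerate}

The last conclusion concerns the exact function, and not manifold extraction at a fixed integration time. By \eqref{eq:peak}, if the action is known to accuracy $\varepsilon$, its peaks exceed the error down to $|\Delta|$ of order $\sqrt\varepsilon$.

Two questions remain open here. We have not excluded that the resonant orbits are parabolic, although the Hessian of $\Phi$ decides this in any given case. We have also not shown that the fold on each branch is unique and nondegenerate, as the numerics of \cite{source} suggest. The detection statement holds in either event.

\appendix

\section{Linear Stability of the Axial Family}
\label{app:A}

On the section, $(x,p)=(\sin\chi,\,p_\chi/\cos\chi)$, so $N$ is the transfer matrix of \eqref{eq:hill} over $[0,2L]$. Let $(\phi_1,\psi_1)$ and $(\phi_2,\psi_2)$ be the solutions starting at $(1,0)$ and $(0,1)$. Since $Q$ is even about $s=L$, the diagonal entries of $N$ are equal, and the usual half-period formulas \cite{magnus} give
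\begin{equation}
\beta=2\phi_1\psi_2-1=1+2\phi_2\psi_1,\qquad N_{12}=2\phi_2\psi_2,\qquad N_{21}=2\phi_1\psi_1\qquad\text{at }s=L.
\label{eq:N}
\end{equation}

Put $\theta=\arctan y$ on the axial orbit, so that $\sigma=\cos^2\theta$. Equation \eqref{eq:sigma} becomes
\[
\dot\theta^2=Q=2(E-U(\theta)),\qquad U=-\cos^6\theta,\qquad\ddot\theta=-U'(\theta).
\]
Thus the coefficient of the Hill equation is the squared velocity of a one-dimensional oscillator. We write $v=\sqrt{2(E-U)}$, and let $\Theta<\pi/2$ be the turning angle.

\emph{Step 1: the odd solution.} The function $\Omega=\psi_2\sin\theta-\phi_2\dot\theta\cos\theta$ satisfies $\Omega(0)=0$ and $\dot\Omega=\phi_2U'\cos\theta$. On $(0,L]$, as long as $\phi_2>0$, we have $\Omega>0$ and hence $\psi_2>0$. Consequently
\begin{equation}
\phi_2>0,\quad\psi_2>0\quad\text{on }(0,L],\qquad N_{12}>0,
\label{eq:odd}
\end{equation}
at every energy.

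\emph{Step 2: an increasing function.} Define
\[
\rho=\frac{\int_0^\Theta d\theta/v}{\int_0^\Theta v\,d\theta},\qquad \zeta(\theta)=\frac1{v(\theta)}\int_0^\theta\Big(\rho v-\frac1v\Big)d\theta .
\]
The integral defining $\zeta$ vanishes at $\Theta$, so $\zeta$ is odd and analytic on $[-\Theta,\Theta]$. The integrand decreases on $[0,\Theta)$, so $\zeta'(0)>0$ and $\zeta>0$ on $(0,\Theta)$. Differentiating gives
\begin{equation}
v^2\zeta'-U'\zeta=\rho v^2-1,\qquad (v^3\zeta')'=vU'\zeta\left(\frac{U''}{U'}-\frac{2\rho}{\zeta}\right).
\label{eq:zeta}
\end{equation}

We claim that $\zeta'\ge0$. Otherwise let $(\theta_1,\theta_2)\subset(0,\Theta)$ be a maximal interval on which $\zeta'<0$. Then $\theta_1>0$, and $v^3\zeta'$ vanishes at both ends. The bracket in \eqref{eq:zeta} is nonpositive at $\theta_1$. It is strictly decreasing on the interval, because both $U''/U'=\cot\theta-5\tan\theta$ and $\zeta$ decrease there. So $v^3\zeta'$ is strictly decreasing and cannot vanish at $\theta_2$, a contradiction. Being analytic, $\zeta'$ is positive except at finitely many points.

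\emph{Step 3: differentiation in the energy.} A subscript $E$ denotes the derivative at fixed $s$. We have $\dot\theta\dot\theta_E+U'\theta_E=1$ and $Q_E=2\dot\theta\dot\theta_E$. At the turning points $U'\theta_E=1=U'\zeta$, so $f=(\zeta(\theta)-\theta_E)/\dot\theta$ is analytic in $s$. From \eqref{eq:zeta},
\[
\dot f=2\zeta'-\rho,\qquad \frac{d}{ds}(fQ)=\rho Q-Q_E .
\]
For a solution of \eqref{eq:hill} whose initial data do not depend on $E$, it follows that
\[
\frac{d}{ds}\Big[\phi\psi_E-\psi\phi_E-f(\psi^2+Q\phi^2)-\rho\phi\psi\Big]=-2\zeta'\psi^2 .
\]
Let $\ell=2nL$. Since $\theta(\ell)=0$ for all $E$, we have $f(\ell)=d\ell/dE$, while $f(0)=0$. With $Z(E)=(\phi,\psi)|_{s=\ell(E)}$, integration gives
\begin{equation}
Z\wedge\frac{dZ}{dE}=\rho\,\big[\phi\psi\big]_0^\ell-2\int_0^\ell\zeta'\psi^2\,ds .
\label{eq:wedge}
\end{equation}
If $Z=\pm(\phi,\psi)|_{s=0}$ at the energy considered, the boundary term vanishes. This proves
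\[
\mathcal A=2\int_0^{2nL}\zeta'\psi^2\,ds>0 .
\]

Now apply \eqref{eq:wedge} with $n=1$ to $\phi_1$ and $\phi_2$, and put $I_j=2\int_0^{2L}\zeta'\psi_j^2\,ds>0$. With primes on the matrix entries denoting $d/dE$,
\[
\beta N_{21}'-N_{21}\beta'=\rho\beta N_{21}-I_1,\qquad N_{12}\beta'-\beta N_{12}'=\rho\beta N_{12}-I_2 .
\]
Multiply the first equation by $N_{12}$ and the second by $N_{21}$, subtract, and use $N_{12}N_{21}=\beta^2-1$. The result is
\begin{equation}
2\beta'=N_{21}I_2-N_{12}I_1 .
\end{equation}
If $|\beta|\le1$, then $N_{21}\le0$, and so $\beta'<0$.

As $E\to-1$ we have $Q\to0$ and $L\to\pi/(2\sqrt6)$. Also $\psi_1(L)=-\int_0^LQ\phi_1\,ds<0$ near this limit, so $\beta\to1$ from below by \eqref{eq:N}. Thus $\beta$ decreases from $1$, and once it reaches $-1$ it stays below $-1$ at all higher energies. It remains to show that $\beta<-1$ at $E=-1/27$, that is, at $b=1/3$.

\emph{Step 4: the value $b=1/3$.} Take the test function $g=\sqrt{\sigma-b}$, which is smooth on $[0,L]$ and vanishes at $L$. By \eqref{eq:sigma}, $\dot g^2=2\sigma(1-\sigma)\Sigma$ and $Qg^2=2(\sigma-b)^2\Sigma$. The substitution $\sigma=(2+\cos\vartheta)/3$ gives $ds=d\vartheta/\sqrt{8\sigma\Sigma}$, and
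\[
\int_0^L(Qg^2-\dot g^2)\,ds=\frac1{9\sqrt2}\int_0^\pi\sqrt{\sigma+b+b^2/\sigma}\;(\cos2\vartheta+3\cos\vartheta)\,d\vartheta .
\]
The last factor has mean zero and changes sign once, from positive to negative. The square root decreases with $\vartheta$. Hence the integral is positive.

If $\phi_1$ were positive on $[0,L)$, the same integral would equal $-\int_0^L(\dot g-g\psi_1/\phi_1)^2ds\le0$. So $\phi_1$ vanishes in $(0,L)$. The ratio $\phi_1/\phi_2$ has derivative $-1/\phi_2^2$, and therefore $\phi_1(L)<0$. By \eqref{eq:N} and \eqref{eq:odd}, $\beta<-1$. This proves Proposition \ref{prop}(i).

\section{The Quartic Term at the Bifurcations}
\label{app:B}

Fix $E=E_{m/n}$ and $\ell=2nL$. By Appendix \ref{app:A}, $1/3<b\le\sigma\le1$. Let $(\phi,\psi)$ solve \eqref{eq:hill} with initial value $z$ and final value $(-1)^mz$.

We may compute $\mathcal B$ in the coordinates $(\chi,p_\chi)$. Indeed, a change of coordinates $z+k_3(z)+\cdots$, with $k_3$ cubic, alters the cubic term of $F$ at $z$ by $(I-DF(0))k_3(z)$. This has zero wedge product with $z$, because $DF(0)$ is symplectic and fixes $z$.

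\emph{Step 1: expansion.} Write the trajectory through $\epsilon z$ as $\chi=\epsilon\phi+\epsilon^3\phi_3+\cdots$, with second coordinate $u+\epsilon^2\eta+\cdots$, where $u$ is the axial solution. Then $\eta(0)=\phi_3(0)=\dot\phi_3(0)=0$. Put $h=\frac12(\psi^2+Q\phi^2)$. From \eqref{eq:K} and $K=0$,
\begin{equation}
\dot u\dot\eta+W_u\eta=-h,\qquad \ddot\phi_3+Q\phi_3=-Q_u\eta\phi-4C\phi^3,\qquad \dot h=\tfrac12Q_u\dot u\,\phi^2 .
\label{eq:pert}
\end{equation}
The $n$-th crossing occurs at $s=\ell-\epsilon^2\eta(\ell)/\dot u(\ell)+\cdots$. The coefficient of $\epsilon^4$ in $\epsilon z\wedge F(\epsilon z)$ is therefore
\begin{equation}
-\mathcal B=\Big(\phi\dot\phi_3-\psi\phi_3+\frac{2h\eta}{\dot u}\Big)\Big|_{s=\ell}=\frac{2h\eta}{\dot u}\Big|_{s=\ell}-\int_0^\ell\left(Q_u\eta\phi^2+4C\phi^4\right)ds .
\label{eq:B0}
\end{equation}

\emph{Step 2: elimination of $\eta$.} Set
\[
\kappa=\frac1{6b^2(1-b)},\qquad J=\frac{2h\eta+\frac12\kappa\psi^4\tanh u}{\dot u}.
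\]
We have $W_u=(4\sigma^2+2b^3/\sigma)\tanh u$. At a turning point, $\kappa W_u\tanh u=1$, $h=\psi^2/2$ and $W_u\eta=-h$. The numerator of $J$ vanishes there, so $J$ is analytic. Moreover $J(0)=0$, and $J(\ell)$ is the boundary term on the right of \eqref{eq:B0}.

From \eqref{eq:sigma} and \eqref{eq:pert},
\[
\frac{d}{ds}\frac{\eta}{\dot u}=-\frac{\sigma h}{Q},\qquad \frac{d}{ds}\frac{\kappa\tanh u}{\dot u}=\kappa(2-\sigma)+\frac{6\kappa b^3(1-\sigma)}{Q}=\frac\sigma Q+r_0,\qquad r_0=\kappa\Big(2-\sigma-\frac{3b^2}{\Sigma}\Big).
\]
Using also $\dot\sigma=-2\sigma\dot u\tanh u$, we find
\[
\dot J=Q_u\eta\phi^2-\tfrac12\sigma Q\phi^4-\sigma\phi^2\psi^2+\kappa\dot\sigma\phi\psi^3+\tfrac12r_0\psi^4 .
\]
Substitution in \eqref{eq:B0} removes $\eta$:
\begin{equation}
2\mathcal B=\int_0^\ell\Big[\big(42\sigma^4-(\tfrac43-\sigma)Q\big)\phi^4+2\sigma\phi^2\psi^2-2\kappa\dot\sigma\phi\psi^3-r_0\psi^4\Big]ds .
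\end{equation}

\emph{Step 3: a positive integrand.} Add to the integrand the derivative of
\[
\kappa\phi\psi^3+\kappa\dot\sigma\phi^2\psi^2+7\phi^3\psi+\tfrac12\kappa\dot\sigma Q\phi^4 ,
\]
which takes the same value at $0$ and at $\ell$. The terms in $\phi\psi^3$ and $\phi^3\psi$ cancel. By \eqref{eq:sigma} and $\dot Q=6\sigma^2\dot\sigma$, what remains is
\begin{equation}
2\mathcal B=\int_0^\ell\left(\Gamma_0\phi^4+\Gamma_2\phi^2\psi^2+\Gamma_4\psi^4\right)ds,
\label{eq:B}
\end{equation}
where
\begin{align*}
\Gamma_0&=42\sigma^4-(\tfrac{25}3-\sigma)Q+\kappa(1-2\sigma)Q^2+18\kappa\sigma^3(1-\sigma)Q,\\
\Gamma_2&=21+2\sigma-\kappa(1+4\sigma)Q+12\kappa\sigma^3(1-\sigma),\\
\Gamma_4&=\kappa\left(3b^2/\Sigma-(1-\sigma)\right).
\end{align*}

All three coefficients are positive on the compact range $b\le\sigma\le1$. To see this, note that $b\ge1/3$ implies
\[
0\le\kappa Q\le\frac{1+b+b^2}{3b^2}\le\frac{13}3,\qquad Q\le2\sigma^3-\frac2{27}.
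\]
For $\Gamma_0$ we obtain
\[
\Gamma_0\ge42\sigma^4-\tfrac{38}3Q\ge42\sigma^4-\tfrac{76}3\sigma^3+\tfrac{76}{81}.
\]
The last polynomial has its minimum at $\sigma=19/42<1/2$, where it equals $\frac{76}{81}-\frac{19}3\sigma^3>\frac{76}{81}-\frac{19}{24}>0$. For $\Gamma_2$,
\[
\Gamma_2\ge21+2\sigma-\tfrac{13}3(1+4\sigma)=\tfrac13(50-46\sigma)>0 .
\]
Finally, $\Gamma_4>0$ because
\[
(1-\sigma)\frac{\Sigma}{b^2}\le9\sigma^2(1-\sigma)+3\sigma(1-\sigma)+(1-\sigma)\le\tfrac43+\tfrac34+\tfrac23<3 .
\]
Hence $\mathcal B>0$, which completes the proof of Proposition \ref{prop}.

\end{document}
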